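\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\newcommand{\tg}{\mathbf t}
\newcommand{\dif}{\mathrm d}
\newcommand{\Ld}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\hfill$\diamond$}
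\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}

\title{Integration of almost homogeneous Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Poisson manifold with a Poisson action of a Lie bialgebra is integrable whenever the orbits and the symplectic leaves together span the tangent space at a dense set of points. This extends the theorem of Bursztyn, Iglesias-Ponte and Lu on Poisson homogeneous spaces to, for instance, all Poisson $G$-spaces with an open dense orbit. We also treat Poisson groupoids whose double is generically transitive. Such a groupoid is integrable exactly when its dual Lie algebroid is, and we obtain an integrability theorem for its Poisson homogeneous spaces. Examples show that none of the hypotheses can be dropped and that an open dense orbit does not guarantee a Hausdorff integration. We also exhibit a Poisson Lie group with no Drinfeld double.
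\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie algebroid is \emph{integrable} if it comes from a Lie groupoid, and a Poisson manifold $(M,\pi)$ is integrable if its cotangent Lie algebroid $T^*M$ is. The source-simply-connected integration of $T^*M$ is then a symplectic groupoid over $M$ \cite{MX2}. The obstructions were found by Crainic and Fernandes \cite{CF1,CF2}. They involve the second homotopy groups of all the symplectic leaves and are hard to compute for singular Poisson structures. One therefore looks for geometric conditions, such as symmetry, that force them to vanish.

Poisson Lie groups are integrable \cite{LuW}. After partial results such as \cite{BCST}, Bursztyn, Iglesias-Ponte and Lu \cite{BIL} proved the same for every Poisson homogeneous space $G/H$ of a Poisson Lie group. \'Alvarez \cite{Alv1} extended their theorem to Dirac homogeneous spaces and treated a special class of homogeneous spaces of symplectic groupoids. In \cite{Alv2} he integrated Lie bialgebroids whose double is transitive and has an integrable Atiyah algebroid. For a general Poisson action of a Lie bialgebra $(\g,\g^*)$, \'Alvarez, Bursztyn and Cueca \cite{ABC} construct a symplectic groupoid under the assumption that Lu's Lie algebroid $\g\bowtie T^*M$ is integrable. The same assumption is made in \cite{Alv3}.

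In this paper we remove the hypothesis of transitivity from the theorem of \cite{BIL}. Given an action on $(M,\pi)$, call $x\in M$ a \emph{transitive point} if $T_xM$ is spanned by the orbit and the symplectic leaf through $x$. Call $M$ \emph{almost homogeneous} if its transitive points are dense.

\begin{thmA}
Every almost homogeneous Poisson space of a Lie bialgebra is integrable. More generally, this holds for Poisson actions of any Lie bialgebroid $(A,A^*)$ with $A^*$ integrable.
\end{thmA}

The action is only infinitesimal and need not be complete. In particular, Theorem A covers every Poisson action of a Poisson Lie group with an open dense orbit, or with finitely many orbits.

Liu, Weinstein and Xu \cite{LWX} extended Drinfeld's classification of Poisson homogeneous spaces \cite{Dr} to a Poisson groupoid $\Gamma\rightrightarrows P$. Their homogeneous spaces $\Gamma/H$ correspond to Dirac structures $L$ in the double $A\oplus A^*$ of the Lie bialgebroid of $\Gamma$. These spaces need not be almost homogeneous, and they need not be integrable. Call a vector bundle with an anchor \emph{generically transitive} if the anchor is surjective at a dense set of points.

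\begin{thmB}
Let $\Gamma$ be a Poisson groupoid whose double $A\oplus A^*$ is generically transitive.
\begin{enumerate}
\item $\Gamma$ is integrable as a Poisson manifold if and only if $A^*$ is integrable.
\item Suppose that $A^*$ is integrable, and let $\Gamma/H$ be a Poisson homogeneous space in the sense of \cite{LWX}, with Dirac structure $L$. If $L$ is generically transitive, or if $L$ is $H$-integrable (Definition \ref{def:Hint}), then $\Gamma/H$ is integrable.
\end{enumerate}
\end{thmB}

All the hypotheses hold automatically when $P$ is a point. One would like to omit the condition on the double, but this is impossible even in (1). We show that the standard Poisson Lie group $SL_2(\C)$, rescaled in a one-parameter family, is a non-integrable Poisson groupoid with $A^*$ integrable. Theorem B (2) gives sufficient conditions, none of which can be dropped. We do not claim that they are necessary for each individual space.

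Finally, we determine when the integrations in Theorem A can be guaranteed to be Hausdorff.

\begin{thmC}
Consider Poisson actions of Lie bialgebras.
\begin{enumerate}
\item If every point of $M$ is transitive, then $M$ has an explicit Hausdorff symplectic groupoid.
\item The source-simply-connected integration may fail to be Hausdorff, even when $M$ is a connected Poisson Lie group.
\item There is a smooth complex algebraic Poisson variety, with a Hamiltonian action of a connected Lie group having an open dense orbit, which has no Hausdorff integration.
\end{enumerate}
\end{thmC}

The explicit groupoids of \cite{BIL} are built from a Drinfeld double of $G$, and \cite[Remark 6.3]{BIL} leaves open whether every Poisson Lie group has one. We answer this in the negative. The construction in Theorem C (1) does not need a Drinfeld double.

Our method is to map $T^*M$ to an integrable Lie algebroid, whereas \cite{BIL,Alv1} present it as a quotient of one. In \S\ref{s:mor} we prove a relative form of Debord's theorem \cite{Deb}: a Lie algebroid is integrable if it has a morphism to an integrable one that is injective on a dense set of isotropy algebras. Theorem A follows in \S\ref{s:almost}, using the known morphism $T^*M\to A^*$ of a Poisson action. Theorem B is proved in \S\ref{s:gpd}, where a second morphism is constructed from $L$. Theorem C (1) is proved in \S\ref{s:explicit}. The groupoid used there is a version of the fibered product of \cite{ABC}. Section \ref{s:ex} contains the examples, including those for Theorem C (2) and (3).

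\medskip
\noindent\textbf{Notation and conventions.}
The source and target maps of a Lie groupoid are $\s$ and $\tg$. The base and the source fibers are Hausdorff, but the space of arrows need not be. Unless stated otherwise, brackets on Lie algebroids and Lie algebras are defined by right-invariant vector fields $a^{\mathsf r}$. Anchors are denoted by $\rho$, and morphisms of Lie algebroids may cover arbitrary smooth maps. For a submersion $q$, we write $q^!$ for the pullback of Lie algebroids and Lie groupoids. Lie bialgebras are finite dimensional, and $\pi^\sharp\alpha=\pi(\alpha,\cdot)$.

\section{Integrability of Lie algebroids via morphisms}\label{s:mor}

\subsection{Monodromy}
Let $B\to M$ be a Lie algebroid. A \emph{$B$-path} is a path $a$ in $B$ whose base path $\gamma$ satisfies $\dot\gamma=\rho(a)$. Homotopies of $B$-paths fix the end points of $\gamma$ and are preserved by Lie algebroid morphisms. The \emph{monodromy group} $N_x(B)$ consists of the central elements of $\Ker\rho_x$ whose constant path is null-homotopic.

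A connection on $B$ assigns to each small $w\in B$ the geodesic $\Exp(w)$, which is the parallel $B$-path starting at $w$. If $\rho(w)=0$, this is the constant path. We use the following results of \cite[\S4]{CF1}.
\begin{itemize}
\item[(CF1)] $B$ is integrable if and only if each point of the zero section has a neighborhood in $B$ containing no nonzero element of any $N_x(B)$. In that case the homotopy classes of $B$-paths form the source-simply-connected integration, and $w\mapsto[\Exp(w)]$ is a local diffeomorphism along the zero section.
\item[(CF2)] For any $B$, the homotopy classes are the leaves of a smooth foliation of the Banach manifold of $B$-paths, of codimension equal to the dimension of the total space of $B$. The restriction of $\Exp$ to a small neighborhood of the zero section is a transversal to this foliation.
\end{itemize}

\subsection{Almost injective morphisms}

\begin{thm}\label{thm:comp}
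Let $\phi:B\to B'$ be a morphism of Lie algebroids, with $B'$ integrable. If $\Ker\rho_x\cap\Ker\phi_x=0$ for a dense set of points $x\in M$, then $B$ is integrable.
\end{thm}

\begin{proof}
By (CF1), the zero section of $B'$ has a neighborhood $V'$ in which no nonzero element of the kernel of the anchor has a null-homotopic constant path.

Fix $x_0\in M$. Choose coordinates and a frame of $B$ near $x_0$, and a connection that is trivial in this frame. Near $0_{x_0}$, the geodesic $\Exp(w)$ then has constant components $w$, and its base path $\gamma$ is an integral curve of the vector field $y\mapsto\rho_y(w)$. Let $V$ be a neighborhood of $0_{x_0}$ which is a product of a ball in $M$ and a ball in the fiber. Take it so small that $\Exp|_V$ is a transversal, that $\phi(V)\subset V'$, and that for $w\in V$ the path $\gamma$ stays in a ball on which this vector field has Lipschitz constant at most $1/2$.

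If $w\in V$ and $\gamma$ is closed, then $\rho(w)=0$. Indeed, $\int_0^1\dot\gamma=0$, so
\[
|\dot\gamma(t)|\le\int_0^1|\dot\gamma(t)-\dot\gamma(\tau)|\,\dif\tau\le\tfrac12\max_\tau|\gamma(t)-\gamma(\tau)|\le\tfrac12\max|\dot\gamma|
\]
for all $t$, and hence $\dot\gamma=0$.

Now let $v\in V\cap N_x(B)$. The paths $\Exp(0_x)$ and $\Exp(v)$ lie on the same leaf. Holonomy along that leaf gives a diffeomorphism $h$ from a neighborhood of $0_x$ in $V$ to a neighborhood of $v$ in $V$, such that $h(0_x)=v$ and $\Exp(h(w))$ is homotopic to $\Exp(w)$. Put $w(y)=h(0_y)$ for $y$ near $x$. Then $\Exp(w(y))$ is a null-homotopic path starting at $y$. Its base path is closed, so $\rho(w(y))=0$ and the path is constant.

It follows that the constant path $\phi(w(y))\in V'$ is null-homotopic in $B'$, so $\phi(w(y))=0$. By hypothesis, $w(y)=0$ for a dense set of $y$. By continuity, $v=w(x)=0$. Thus $B$ is integrable by (CF1).
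\end{proof}

\begin{rem}
For $B'=0$ this is Debord's theorem \cite{Deb}, and the proof above adapts the approach to that theorem in \cite{CF1}. For injective $\phi$ it is the integrability of subalgebroids \cite{MM}. For morphisms over the identity, it also follows from the smoothness of holonomy groupoids of projective singular subalgebroids \cite{Za,AZ}. \fin
\end{rem}

\subsection{Descent of morphisms}
Let $q:S\to X$ be a surjective submersion with connected fibers. The groupoid $S\times_XS\rightrightarrows S$ has Lie algebroid $\Ker\dif q$. This is contained in the pullback $q^!B=\{(Y,b)\mid\dif q(Y)=\rho(b)\}$ of any Lie algebroid $B$ over $X$.

\begin{lem}\label{lem:desc}
Let $\K\rightrightarrows S$ be a Lie groupoid, and let $\epsilon:S\times_XS\to\K$ and $\psi:q^!B\to\Lie(\K)$ be morphisms over the identity of $S$, with $\psi=\Lie(\epsilon)$ on $\Ker\dif q$. Then there are an integrable Lie algebroid $B'$ over $X$, an isomorphism $\Lie(\K)\cong q^!B'$, and a morphism $\phi:B\to B'$, such that $\psi(Y,b)=(Y,\phi(b))$.
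\end{lem}

\begin{proof}
We first form the quotient $\overline\K$ of $\K$ by left and right multiplication with the image of $\epsilon$, as in \cite[\S3.1]{Alv1}. The image of the anchor of $\K$ contains $\Ker\dif q$. Hence the arrows between the images of two local sections of $q$ form a submanifold of $\K$. These submanifolds are charts for $\overline\K$, with transition maps given by multiplication with $\epsilon$, and they make $\overline\K$ a Lie groupoid over $X$. The map $k\mapsto(\tg(k),[k],\s(k))$ is an isomorphism $\K\to q^!\overline\K$ taking $\epsilon(y,x)$ to $(y,1,x)$.

Let $B'=\Lie(\overline\K)$. Then $\psi$ becomes a morphism $q^!B\to q^!B'$ fixing $(V,0)$ for each vertical vector field $V$. Given $b\in\Gamma(B)$, choose a vector field $Y$ projecting to $\rho(b)$, and write $\psi(Y,b)=(Y,c)$. The section $c$ of $q^*B'$ does not depend on $Y$. For vertical $V$,
\[
[(V,0),(Y,b)]=([V,Y],0),\qquad[(V,0),(Y,c)]=([V,Y],V\cdot c),
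\]
where $V\cdot c$ is the derivative of $c$ along the fibers of $q$. Applying $\psi$ to the first identity gives $V\cdot c=0$. As the fibers are connected, $c$ is the pullback of a section $\phi(b)$ of $B'$. The map $\phi$ is $C^\infty(X)$-linear, and it preserves anchors and brackets because $\psi$ does.
\end{proof}

\section{Every almost homogeneous Poisson space is integrable}\label{s:almost}

\subsection{Poisson actions}
Let $(A,A^*)$ be a Lie bialgebroid over $P$ \cite{MX1}. Let $a\mapsto a_M$ be an action of $A$ on a Poisson manifold $(M,\pi)$ along a map $J:M\to P$. Define
\[
\mu:T^*M\to A^*,\qquad\la\mu(\alpha),a\ra=\alpha(a_M).
\]
The action is \emph{Poisson} if $\mu$ is a Lie algebroid morphism covering $J$. For a Lie bialgebra $(\g,\g^*)$, this is the familiar condition
\begin{equation}\label{eq:act}
(\Ld_{u_M}\pi)(\alpha,\alpha')=\la u,[\mu\alpha,\mu\alpha']\ra,\qquad u\in\g.
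\end{equation}
Some authors use the opposite bracket on $A^*$, which does not affect integrability.

An action of a Poisson groupoid $\Gamma$ is called Poisson if its graph is coisotropic in $\Gamma\times M\times\overline M$. Such an action differentiates to a Poisson action of the Lie bialgebroid of $\Gamma$; see \cite{Xu,Lu} for groups and \cite{HLZ} for groupoids. The reason is that the conormal bundle of the graph is a subalgebroid, whose intersection with $A^*\times T^*M\times T^*M$ is $\{(\mu\alpha,\alpha,-\alpha)\}$. Here $A^*$ is the conormal bundle of $P$ in $\Gamma$.

\begin{defn}
A point $x\in M$ is \emph{transitive} if
\[
T_xM=\{a_M|_x\mid a\in A_{J(x)}\}+\pi^\sharp(T^*_xM).
\]
We call $M$ an \emph{almost homogeneous Poisson space} if the action is Poisson and its transitive points are dense.
\end{defn}

\subsection{Proof of Theorem A}
The annihilator of the right-hand side above is $\Ker\mu_x\cap\Ker\pi^\sharp_x$. So Theorem \ref{thm:comp} applies to $\mu:T^*M\to A^*$ whenever $A^*$ is integrable. For a Lie bialgebra, $A^*=\g^*$ is integrable by Lie's third theorem. \qed

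\medskip
The same argument verifies the hypothesis of \cite{ABC,Alv3}. Let $\dd=\g\oplus\g^*$ be the double, with its invariant pairing $\la\cdot,\cdot\ra$. By \cite{Lu}, a Poisson action makes $E=\g\bowtie T^*M=(M\times\g)\oplus T^*M$ into a Lie algebroid, with anchor and morphism to $\dd$ given by
\begin{equation}\label{eq:E}
\rho(u,\alpha)=u_M+\pi^\sharp\alpha,\qquad\varphi(u,\alpha)=u+\mu\alpha.
\end{equation}

\begin{cor}\label{cor:Lu}
For an almost homogeneous Poisson space of a Lie bialgebra, $\g\bowtie T^*M$ is integrable.
\end{cor}

\begin{proof}
We have $\Ker\rho\cap\Ker\varphi=\Ker\pi^\sharp\cap\Ker\mu\subset T^*M$, so Theorem \ref{thm:comp} applies to $\varphi$.
\end{proof}

\section{Poisson groupoids and their homogeneous spaces}\label{s:gpd}

\subsection{Integrability of Poisson groupoids}
Let $(\Gamma\rightrightarrows P,\pi_\Gamma)$ be a Poisson groupoid with Lie bialgebroid $(A,A^*)$. In this section we follow \cite{LWX} and realize $A$ by left-invariant vector fields $a^{\mathsf l}$. Inversion identifies this with our previous convention. The double $A\oplus A^*$ is a Courant algebroid, and the image of its anchor is $\rho(A)+\rho(A^*)$.

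The source and target of the cotangent groupoid are fiberwise surjective Lie algebroid morphisms
\[
\lambda,\ \mu_\Gamma:\ T^*\Gamma\to A^*,
\]
covering $\s$ and $\tg$ respectively \cite{MX1}. Here $\lambda$ is dual to $a\mapsto a^{\mathsf l}$, and $\mu_\Gamma$ is the map $\mu$ for the left action of $\Gamma$ on itself. Thus $\Ker\lambda=\Ann(\Ker\dif\tg)$ and $\Ker\mu_\Gamma=\Ann(\Ker\dif\s)$.

\begin{lem}\label{lem:ker}
If the anchor of the double is surjective at $\tg(g)$, then
\[
\Ker\lambda\cap\Ker\mu_\Gamma\cap\Ker\pi_\Gamma^\sharp=0\quad\text{at }g.
\]
\end{lem}

\begin{proof}
An element $\alpha$ of $\Ker\lambda$ has the form $\tg^*\gamma$ with $\gamma\in T^*_{\tg(g)}P$. If $\mu_\Gamma\alpha=0$, then $\gamma$ vanishes on $\dif\tg(\Ker\dif\s)=\rho(A)$. If $\pi^\sharp_\Gamma\alpha=0$, then $\gamma$ vanishes on $\dif\tg(\operatorname{Im}\pi_\Gamma^\sharp)$. This space is $\rho(A^*)$, because $\mu_\Gamma$ is a surjective morphism. Hence $\gamma=0$.
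\end{proof}

\begin{proof}[Proof of Theorem B (1)]
Since $\tg$ is open, Lemma \ref{lem:ker} applies at a dense set of $g$. If $A^*$ is integrable, apply Theorem \ref{thm:comp} to $(\lambda,\mu_\Gamma):T^*\Gamma\to A^*\times A^*$. For the converse, apply it to the inclusion $A^*\to T^*\Gamma$.
\end{proof}

\subsection{Homogeneous spaces}
As in \cite{LWX}, assume that $\Gamma$ is source-connected. Let $H\subset\Gamma$ be a closed, wide, source-connected Lie subgroupoid such that $X=\Gamma/H$ is a manifold and $q:\Gamma\to X$ is a submersion. The fibers of $q$ are connected, and $\Ker\dif q=\{a^{\mathsf l}\mid a\in\Lie(H)\}$. A \emph{Poisson homogeneous space} is such an $X$ together with a Poisson structure $\pi$ for which the left action of $\Gamma$ is Poisson. The morphism $\mu:T^*X\to A^*$ of this action satisfies $\mu(\beta)=\mu_\Gamma(q^*\beta)$.

Identify the Lie algebroid $q^!T^*X$ with the pullback Dirac structure $\{(Y,q^*\beta)\mid\dif q(Y)=\pi^\sharp\beta\}$. We use the following facts from \cite[\S\S5, 6, 8]{LWX}. There is a unique Dirac structure $L\subset A\oplus A^*$, with $L\cap A=\Lie(H)$, such that
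\begin{equation}\label{eq:LWX}
q^!T^*X=\{(\pi_\Gamma^\sharp\alpha+a^{\mathsf l},\,\alpha)\mid a+\lambda(\alpha)\in L\}.
\end{equation}
Moreover, by \cite[Theorem 5.1]{LWX}, the map
\[
\psi_0:\ q^!T^*X\to L,\qquad(\pi_\Gamma^\sharp\alpha+a^{\mathsf l},\,\alpha)\mapsto a+\lambda(\alpha),
\]
is a fiberwise surjective Lie algebroid morphism covering $\s$.

The next definition is modeled on the notions of admissible integration in \cite{BIL,Alv1}.

\begin{defn}\label{def:Hint}
We call $L$ \emph{$H$-integrable} if the morphism $\Ker\dif q\to\s^!L$, $a^{\mathsf l}\mapsto(a^{\mathsf l},a)$, integrates to a morphism $\epsilon:\Gamma\times_X\Gamma\to\K$, for some Lie groupoid $\K$ integrating $\s^!L$.
\end{defn}

\begin{rem}
Suppose that $\Lie(H)\subset L$ integrates to a morphism $\iota:H\to\mathcal L$ of Lie groupoids over $P$. Then $L$ is $H$-integrable: take $\K=\s^!\mathcal L$ and $\epsilon(gh,g)=(gh,\iota(h)^{-1},g)$. In particular, if $H$ is source-simply-connected, it is enough that $L$ be integrable. \fin
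\end{rem}

\begin{proof}[Proof of Theorem B (2)]
Let $g\in\Gamma$, and let $\beta\in T^*_{q(g)}X$ satisfy $\pi^\sharp\beta=0$ and $\mu\beta=0$. Put $\alpha=q^*\beta\in T_g^*\Gamma$, so that $\mu_\Gamma\alpha=0$.

Suppose first that $L$ is generically transitive. Since $\mu_\Gamma\alpha=0$, we can write $\alpha=\s^*\gamma$. Since $\beta$ vanishes on $\operatorname{Im}\pi^\sharp$, the covector $\alpha$ vanishes on the image of the anchor of $q^!T^*X$. As $\psi_0$ is a surjective morphism, $\gamma$ vanishes on $\rho(L)$. So $\beta=0$ whenever the anchor of $L$ is surjective at $\s(g)$. Hence $X$ is almost homogeneous, and Theorem A applies.

Suppose now that $L$ is $H$-integrable. The morphism
\[
\psi=(\rho,\psi_0):\ q^!T^*X\to\s^!L=\Lie(\K)
\]
agrees with $\Lie(\epsilon)$ on $\Ker\dif q$. By Lemma \ref{lem:desc}, it descends to a morphism $\phi:T^*X\to B'$ with $B'$ integrable.

Assume that $\phi(\beta)=0$ as well. Then $(0,\alpha)\in q^!T^*X$ and $\psi(0,\alpha)=0$. By \eqref{eq:LWX}, there is an $a\in A$ with
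\[
\pi_\Gamma^\sharp\alpha+a^{\mathsf l}=0,\qquad a+\lambda(\alpha)=0\ \text{ in }A\oplus A^*.
\]
Thus $a=0$, $\lambda(\alpha)=0$ and $\pi_\Gamma^\sharp\alpha=0$. By Lemma \ref{lem:ker}, $\beta=0$ whenever the anchor of the double is surjective at $\tg(g)$. The corresponding points $q(g)$ are dense in $X$. So Theorem \ref{thm:comp} applies to $(\phi,\mu):T^*X\to B'\times A^*$.
\end{proof}

\section{Explicit Hausdorff integrations}\label{s:explicit}

In this section $(\g,\g^*)$ acts on $(M,\pi)$ by a Poisson action for which every point is transitive. We may assume that $M$ is connected. Let $D$ be a connected Lie group with Lie algebra $\dd$, and let $G^*\to D$, $k\mapsto\bar k$, integrate $\g^*\subset\dd$. For instance, both groups can be taken simply connected.

Our groupoid is the fibered product over $D$ of $G^*$ with an integration of $\g\bowtie T^*M$. This construction is due to \cite{ABC} (see also \cite[\S3]{Alv3}), and it generalizes those of \cite{LuW,BIL}. We use a concrete Hausdorff integration of $\g\bowtie T^*M$, for which everything can be checked directly.

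\subsection{A principal bundle over $M$}
With the notation of \eqref{eq:E}, associate to each section $e=(u,\alpha)$ of $E$ the vector field $\hat e=(\rho(e),\varphi(e)^{\mathsf r})$ on $M\times D$. For $u,v\in\g$ and $\alpha,\alpha'\in\Omega^1(M)$, condition \eqref{eq:act} gives
\begin{equation}\label{eq:br}
[\hat u,\hat v]=\widehat{[u,v]},\qquad[\hat\alpha,\hat\alpha']=\widehat{[\alpha,\alpha']},\qquad[\hat u,\hat\alpha]=\widehat{\Ld_{u_M}\alpha}+\hat w,
\end{equation}
where $w:M\to\g$ is defined by $\la w,\xi\ra=\la u,[\mu\alpha,\xi]\ra$ for $\xi\in\g^*$.

Since all points are transitive, $\rho$ is surjective and $e\mapsto\hat e$ is pointwise injective. So the vector fields $\hat e$ span a regular foliation of $M\times D$, invariant under right translations by $D$. Each leaf has open image in $M$, and two leaves whose images meet are translates of each other. Hence every leaf maps onto $M$.

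Fix a leaf $Q$, and let $\Lambda=\{d\in D\mid Qd=Q\}$. This group acts simply transitively on the fibers of the submersion $Q\to M$. Since leaves are weakly embedded, $\Lambda$ is a Lie group with the manifold structure of a fiber, and $Q\to M$ is a principal $\Lambda$-bundle. Note that $\dim\Lambda=\dim\g$.

Let $f:Q\to D$ be the projection, and let $\theta$ be the pullback by $f$ of the right-invariant Maurer--Cartan form. Thus $\theta(\hat e)=\varphi(e)$. Define $\Lambda$-invariant forms on $Q$ by $\eta(X,Y,Z)=\la\theta X,[\theta Y,\theta Z]\ra$ and
\begin{equation}\label{eq:sigma}
\sigma(\hat e,\hat e')=\alpha(\rho e')-\tfrac12\la\varphi e,\varphi e'\ra=-\pi(\alpha,\alpha')+\tfrac12\alpha(u'_M)-\tfrac12\alpha'(u_M),
\end{equation}
where $e=(u,\alpha)$ and $e'=(u',\alpha')$.

\begin{lem}\label{lem:dsigma}
One has $\dif\sigma=-\frac12\eta$.
\end{lem}

\begin{proof}
We evaluate both sides on generators, using \eqref{eq:br}. They vanish on three elements of $\g$. They also vanish on three $1$-forms, because $[\pi,\pi]=0$ and $\g^*$ is an isotropic subalgebra. Next,
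\begin{align*}
2\,\dif\sigma(\hat u,\hat v,\hat\alpha)&=-u_M(\alpha(v_M))+v_M(\alpha(u_M))+\alpha([u,v]_M)-(\Ld_{v_M}\alpha)(u_M)+(\Ld_{u_M}\alpha)(v_M)\\
&=-\la[u,v],\mu\alpha\ra.
\end{align*}
Finally, put $c=\la u,[\mu\alpha,\mu\alpha']\ra$. In $\dif\sigma(\hat u,\hat\alpha,\hat\alpha')$, the terms coming from the summand $-\pi$ of $\sigma$ add up to $-(\Ld_{u_M}\pi)(\alpha,\alpha')=-c$. The two terms involving $w$ contribute $c/2$ each. The remaining terms are
\[
\tfrac12\big(\pi^\sharp\alpha(\alpha'(u_M))-\pi^\sharp\alpha'(\alpha(u_M))-[\alpha,\alpha'](u_M)\big)=-\tfrac12c,
\]
because $\mu$ is a morphism. The total is $-c/2$, as required.
\end{proof}

\subsection{The symplectic groupoid}
Let
\[
\widetilde\G=\{(y_1,k,y_2)\in Q\times G^*\times Q\mid f(y_1)=\bar kf(y_2)\},\qquad\G=\widetilde\G/\Lambda,
\]
where $\Lambda$ acts diagonally on $y_1$ and $y_2$. The target and source are the images of $y_1$ and $y_2$ in $M$, and the product is $[y_1,k,y_2][y_2,k',y_3]=[y_1,kk',y_3]$.

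Let $\kappa$ be the left-invariant Maurer--Cartan form of $G^*$, and use subscripts for pullbacks from the copies of $Q$. Define
\[
\widetilde\omega=\sigma_1-\sigma_2+\tfrac12\la\kappa\wedge\theta_2\ra,\qquad\text{where }\la\kappa\wedge\theta_2\ra(X,Y)=\la\kappa X,\theta_2Y\ra-\la\kappa Y,\theta_2X\ra.
\]
The following result is Theorem C (1).

\begin{thm}\label{thm:expl}
The form $\widetilde\omega$ descends to a form $\omega$ on $\G$, and $(\G,\omega)$ is a Hausdorff symplectic groupoid integrating $(M,\pi)$.
\end{thm}

\begin{proof}
Differentiating the equation of $\widetilde\G$ gives
\begin{equation}\label{eq:tan}
\theta_1=\Ad_{\bar k}(\kappa+\theta_2).
\end{equation}
Since $\varphi(E)+\g^*=\dd$, the equation is cut out transversally and $(y_1,k,y_2)\mapsto y_2$ is a submersion on $\widetilde\G$. The action of $\Lambda$ is free and proper. So $\G$ is a Hausdorff Lie groupoid of dimension $2\dim M$.

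Write tangent vectors to $\widetilde\G$ as $Y=(\hat e_1,\xi,\hat e_2)$, with $\xi=\kappa(Y)$ and $e_i=(u_i,\alpha_i)$. By \eqref{eq:sigma}, \eqref{eq:tan} and the isotropy of $\g^*$,
\begin{equation}\label{eq:om}
\widetilde\omega(Y,Y')=\alpha_1(\rho e_1')-\alpha_2(\rho e_2')-\la\xi',u_2\ra.
\end{equation}
For any covector $\alpha$, we may take $Y=(\hat\alpha,\Ad_{\bar k}^{-1}\mu\alpha,0)$ or $Y=(0,-\mu\alpha,\hat\alpha)$. Also, $e_2$ can be prescribed arbitrarily. Hence $Y'\in\Ker\widetilde\omega$ if and only if $\rho e_1'=\rho e_2'=0$ and $\xi'=0$. These vectors form a space of dimension at most $\dim\g$, since $\varphi$ is injective on $\Ker\rho$. This space contains the tangent space of the $\Lambda$-orbit, so the two coincide. As $\widetilde\omega$ is invariant, it descends to a nondegenerate form $\omega$.

With our conventions, $\dif\kappa(X,Y)=[\kappa X,\kappa Y]$ and $\dif\theta(X,Y)=-[\theta X,\theta Y]$. Using \eqref{eq:tan} and the isotropy of $\g^*$, we get
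\[
(\eta_1-\eta_2)(X,Y,Z)=\sum_{\rm cyclic}\big(\la[\kappa X,\kappa Y],\theta_2Z\ra+\la\kappa X,[\theta_2Y,\theta_2Z]\ra\big)=\dif\la\kappa\wedge\theta_2\ra(X,Y,Z).
\]
By Lemma \ref{lem:dsigma}, $\omega$ is closed.

On composable pairs, let $\kappa$, $\kappa'$ and $\kappa''$ be the Maurer--Cartan forms of $k$, $k'$ and $kk'$. Then $\kappa''=\Ad_{\bar k'}^{-1}\kappa+\kappa'$ and $\theta_2=\Ad_{\bar k'}(\kappa'+\theta_3)$. By isotropy again,
\[
\la\kappa''\wedge\theta_3\ra=\la\kappa\wedge\theta_2\ra+\la\kappa'\wedge\theta_3\ra.
\]
The $\sigma$-terms telescope, so $\omega$ is multiplicative.

Finally, $Y=(\hat\alpha,\Ad_{\bar k}^{-1}\mu\alpha,0)$ satisfies $i_Y\omega=\tg^*\alpha$ by \eqref{eq:om}, and $\dif\tg(Y)=\pi^\sharp\alpha$. So the Poisson structure induced on $M$ is $\pi$.
\end{proof}

\subsection{The holomorphic setting}
A holomorphic Poisson structure is integrable if and only if its real part is \cite[Theorem 3.22]{LSX}. The real Lie algebroid underlying its cotangent bundle is the cotangent algebroid of a constant multiple of the real part. So Theorem A holds for holomorphic actions. If $M$ is connected, one transitive point is enough, since the non-transitive points form an analytic subset. The construction in Theorem \ref{thm:expl} applies without change to holomorphic data.

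\section{Examples and counterexamples}\label{s:ex}

\subsection{Integrable examples}
Let a complex Poisson Lie group act on a smooth connected variety with an open orbit. By Theorem A, every Poisson structure for which the action is Poisson is integrable. This applies to all smooth spherical varieties, including the wonderful compactifications with the Poisson structures of \cite{EL}.

Taking $\g^*$ abelian, Theorem A covers every Poisson manifold on which a torus $T$ acts by Poisson maps with an open dense $T$-orbit of symplectic leaves. Taking $\g=0$ recovers the case of generically symplectic structures \cite{Deb}. By Corollary \ref{cor:Lu}, the integrability assumption in \cite[Theorem 1.1]{Alv3} holds for each almost homogeneous factor.

\subsection{The hypothesis of Theorem A}
We use one more fact from \cite{CF2}. Suppose that $\pi$ has constant rank near a leaf, and take a smooth family of spheres in the nearby leaves, parametrized by a transversal. Then the differential of their symplectic area belongs to the monodromy group. By (CF1), $\pi$ is not integrable if such differentials are nonzero and converge to a point of the zero section.

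For example, let $S^2\times\R$ have leaves $S^2\times\{t\}$, with rotation-invariant forms of area $1+t^2$. This Poisson manifold is not integrable \cite{We}, although $SO(3)$ acts on it with orbits of codimension one. A dense orbit that is not open is also insufficient.

\begin{ex}
Let $Y$ be the blow-up of $\C^2$ at the points $(n,0)$, $n\in\Z$. Fix an irrational $\vartheta$ and a small, positive, nonconstant smooth function $F$ on $\R/\Z$. For $t\in\R/\Z$, give $Y$ the symplectic blow-up form whose $n$-th exceptional sphere has area $F(t+n\vartheta)$. Use the same smooth family of local models at each point. This makes $N=Y\times\R/\Z$ a regular Poisson manifold. The covectors $F'(t)\,\dif t$ lie in its monodromy groups, so $N$ is not integrable.

Translation by $(1,0)$, combined with $t\mapsto t-\vartheta$, is a Poisson diffeomorphism of $N$. Add countably many Hamiltonian diffeomorphisms that move one point to a dense subset of its leaf. We obtain an action on $N$, with a dense orbit, of a free group $\Phi$ of countable rank.

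Embed $\Phi$ discretely in $SL_2(\R)$, and give $M=SL_2(\R)\times_\Phi N$ the fiberwise Poisson structure. Then $SL_2(\R)$ acts on $M$ by Poisson diffeomorphisms with a dense orbit. The same spheres show that $M$ is not integrable. \fin
\end{ex}

\subsection{The hypotheses of Theorem B}
The need for the conditions on $A^*$ and $L$ is seen on pair groupoids, whose doubles are transitive. If $P$ is a non-integrable Poisson manifold, take $\Gamma=H=P\times\overline P$. Then $L=TP$ and $\Gamma/H=P$, so the condition on $A^*$ cannot be dropped.

Next let $P=S^3\times\R\to P'=S^2\times\R$ be the Hopf fibration, with $P'$ as above. Take $\Gamma=P\times P$ with the zero Poisson structure, and $H=P\times_{P'}P$. Then $\Gamma/H=P\times P'$ is a non-integrable Poisson homogeneous space. Here $A^*$ is integrable, and so is $L$, which is the pullback of $T^*P'$ (see \cite[\S2.5]{BIL}). So integrability of $L$ cannot replace $H$-integrability.

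The next result shows that the condition on the double is needed in both parts of Theorem B. For part (2), take $H=P$, so that $L=A^*$.

\begin{prop}
There is a non-integrable Poisson groupoid for which $A$ and $A^*$ are both trivial bundles of Lie algebras.
\end{prop}

\begin{proof}
Let $G=SL_2(\C)$, with elements $\left(\begin{smallmatrix}x&b\\c&y\end{smallmatrix}\right)$ and the standard multiplicative bracket
\[
\{x,b\}=xb,\quad\{x,c\}=xc,\quad\{b,y\}=by,\quad\{c,y\}=cy,\quad\{b,c\}=0,\quad\{x,y\}=2bc.
\]
On $\{bc\ne0\}$, the leaves are the components of the level sets of $b/c$. Up to sign, their symplectic form is
\[
\Omega=\frac{\dif x\wedge\dif y}{2(xy-1)}=\tfrac12\,\dif\log x\wedge\dif\log(xy-1).
\]
For $\nu\in\C^*$, $\tau\in[0,1]$ and $\chi\in\R/2\pi\Z$, put
\[
x=\sqrt{2\sin\pi\tau}\,e^{i\chi},\qquad y=-ie^{i\pi\tau}\bar x,\qquad b=i\nu e^{i\pi\tau},\qquad c=i\nu^{-1}e^{i\pi\tau}.
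\]
Then $xy-1=bc=-e^{2\pi i\tau}$ and $b/c=\nu^2$. The circles $\tau=0$ and $\tau=1$ collapse to points, near which $x$ is a smooth coordinate. So for each $\nu$ we get a smooth sphere in a leaf. On it, $\Omega=-\pi\,\dif\chi\wedge\dif\tau$, whose integral is $\pm2\pi^2$.

Let $\pi_G$ be the real multiplicative Poisson structure with leafwise form $\operatorname{Re}\Omega$. Regard $\Gamma=G\times\R\rightrightarrows\R$ as a bundle of groups, with the Poisson structure $(1+t^2)^{-1}\pi_G$ on $G\times\{t\}$. This is a Poisson groupoid. We have $A=\g\times\R$, and rescaling identifies $A^*$ with $\g^*\times\R$.

The spheres above now have area $\pm2\pi^2(1+t^2)$, independently of $\nu$. So the monodromy groups contain the covectors $4\pi^2t\,\dif t$. Letting $t\to0$, we see that $\Gamma$ is not integrable.
\end{proof}

\subsection{Failure of Hausdorffness}
Lie algebroids without Hausdorff integrations, and the role of vanishing cycles, are discussed in \cite{dHL}. We show that both phenomena occur in our setting.

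\begin{proof}[Proof of Theorem C (2)]
Write elements of $F=GL_6^+(\R)$ in $3\times3$ blocks. Let $F_+$ be the identity component of the block upper triangular subgroup, and $F_-$ the block lower unipotent subgroup. Their Lie algebras satisfy $\mathfrak f=\mathfrak f_+\oplus\mathfrak f_-$. In $D=F\ltimes\mathfrak f^*$, with the duality pairing on its Lie algebra, the subgroups
\[
G=F_+\ltimes\Ann(\mathfrak f_+),\qquad G^*=F_-\ltimes\Ann(\mathfrak f_-)
\]
have complementary lagrangian Lie algebras. So $G$ is a connected Poisson Lie group. By \cite{LuW} (see also \cite[\S6.2]{BIL}), it is integrated by
\[
\{(k,g_1,g_2,l)\in G^*\times G\times G\times G^*\mid kg_1=g_2l^{-1}\},\qquad\s=g_2.
\]
Multiplication embeds $G\times G^*$ in $D$ as the preimage of $F_+F_-$. Hence the source fiber over $g$ is $\{k\in G^*\mid k^{-1}g\in GG^*\}$.

Let $g=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)\in F_+$, and let $\left(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\right)$ be the image of $k^{-1}$ in $F_-$. The condition $k^{-1}g\in GG^*$ becomes $\det(1+\beta z)>0$. So the source fiber is the product of a vector space with $\{\beta\mid\det(1+\beta z)>0\}$.

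Take $z=\operatorname{diag}(1,1,\varepsilon)$ and $\beta(\tau)=R(\tau)-1$, where $R(\tau)$ is the rotation by $4\pi\tau$ about the third axis. Then $1+\beta(\tau)z=R(\tau)$ for every $\varepsilon$. This defines a continuous family of loops in the source fibers, based at units.

For $\varepsilon\ne0$, the map $\beta\mapsto1+\beta z$ identifies the second factor with $GL_3^+(\R)$, where the loop is contractible. For $\varepsilon=0$, the upper left $2\times2$ block of $1+\beta z$ maps the fiber to $GL_2^+(\R)$, where the loop is not contractible. So in the source-simply-connected integration, a sequence of units converges to an arrow that is not a unit. This groupoid is therefore not Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem C (3)]
Let $\kk$ be the complex Lie algebra with basis $h,p,q,z$ and nonzero brackets
\[
[h,p]=-p,\qquad[h,q]=3q,\qquad[h,z]=2z,\qquad[p,q]=z.
\]
We use $h,p,q,z$ as coordinates on the linear Poisson manifold $\kk^*$. The set $O=\{z\neq0\}$ is an open coadjoint orbit, and $S=\{z=0,\ p^3q=1\}$ is a closed invariant subset not containing $0$.

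Let $N=\C\times\C^*\times\C^2$ have coordinates $(h,p,w,v)$ and the symplectic structure whose nonzero brackets are $\{h,p\}=-p$ and $\{w,v\}=2$. A direct check shows that
\[
z=w/p^2,\qquad q=(1+hw+w^2v)/p^3
\]
define a Poisson map $m:N\to\kk^*$. It sends $\{w\ne0\}$ isomorphically onto $\{pz\neq0\}$, and it sends the divisor $Z=\{w=0\}$ into $S$.

Glue $N$ to $\kk^*\setminus S$ along this isomorphism. We obtain a smooth Poisson variety $M=(\kk^*\setminus S)\cup Z$ with a Poisson map $m:M\to\kk^*$. It is Hausdorff, because two points that do not lie in a common chart have different images under $m$.

The Hamiltonian vector fields of $h,p,q,z$ are tangent to $Z$, where they restrict to
\[
-p\,\partial_p,\qquad p\,\partial_h,\qquad-3p^{-3}\partial_h+2hp^{-3}\partial_v,\qquad2p^{-2}\partial_v.
\]
They are complete on $Z$ and on $\kk^*\setminus S$, hence on $M$. By Palais' theorem \cite{Pal}, they generate a Hamiltonian action of the simply connected group of $\kk$. Its orbit $O$ is open and dense.

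The open symplectic leaf $U=O\cup Z$ is simply connected. Indeed, $\pi_1(O)=\Z$ surjects onto $\pi_1(U)$, and it is generated by a meridian of $Z$, since $z=w/p^2$ winds once along such a loop. As $T^*M|_U\cong TU$, every cotangent path over a loop in $U$ is null-homotopic.

Suppose that a Hausdorff Lie groupoid $\G$ integrates the real Lie algebroid $T^*M$. Consider the section $a=\pi i\,\dif h$ and the points $x_\varepsilon=(0,0,0,\varepsilon)\in\kk^*\setminus S$. The flow of $\rho(a)$ starting at $x_\varepsilon$ is the loop $z=\varepsilon e^{2\pi i\tau}$, $0\le\tau\le1$. Let $g_\varepsilon\in\G$ be the image of the unit at $x_\varepsilon$ under the time-one flow of $a^{\mathsf r}$. It depends continuously on $\varepsilon$.

For $\varepsilon\ne0$ the loop lies in $U$, so $g_\varepsilon$ is a unit. Since $\G$ is Hausdorff, $g_0$ is a unit too. But $g_0=\exp(\pi ih)$ in the isotropy group at $0$, whose Lie algebra is $\kk$, and $\Ad_{g_0}p=-p$. This is a contradiction.
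\end{proof}

\subsection{A Poisson Lie group without a Drinfeld double}
In \cite[\S6.1]{BIL}, a Drinfeld double of $(G,\pi_G)$ includes a Lie group homomorphism $G\to D$ integrating $\g\subset\dd$.

\begin{prop}
There is a connected four-dimensional Poisson Lie group for which no such homomorphism exists.
\end{prop}

\begin{proof}
Let $\dd=\mathfrak{sl}_2(\C)\oplus\R c\oplus\R c^*$, with $c$ and $c^*$ central. Give it the orthogonal sum of the form $\operatorname{Im}\operatorname{tr}(XY)$ and the form for which $c,c^*$ are isotropic with $\la c,c^*\ra=1$. In terms of the standard basis $H,E_\pm$ of $\mathfrak{sl}_2$, the subalgebras
\[
\g=\R iH+\C E_++\R c,\qquad\g^*=\R H+\C E_-+\R c^*
\]
are complementary and lagrangian. The simply connected groups of $\g$ and $\dd$ are $\widetilde G=(\R\ltimes\C)\times\R$ and $\widetilde D=SL_2(\C)\times\R^2$. The inclusion $\g\subset\dd$ integrates to
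\[
\phi(\chi,n,x)=\big(\exp(nE_+)\exp(i\chi H),\ xc\big).
\]
The subgroup $Z=\{(2\pi j,0,j+k\sqrt2)\mid j,k\in\Z\}$ is discrete and central in $\widetilde G$. Its image $\phi(Z)=\{1\}\times(\Z+\Z\sqrt2)c$ is central in $\widetilde D$, but it is not discrete.

Since $\phi(Z)$ is central, $G=\widetilde G/Z$ acts on $\dd$, and $(\dd,\g,\g^*)$ is a $G$-equivariant Manin triple. This makes $G$ a Poisson Lie group with double Lie algebra $\dd$ \cite[\S5.1]{BIL}. If $G\to D$ integrated $\g\subset\dd$, then the identity component of $D$ would be a quotient of $\widetilde D$ by a discrete subgroup containing $\phi(Z)$. No such subgroup exists.
\end{proof}

By Theorem \ref{thm:expl}, this group and all its Poisson homogeneous spaces nevertheless have explicit Hausdorff symplectic groupoids.

\end{document}
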